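# Fewer squares for the discriminant and the subdiscriminants of a symmetric matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Domokos bounded the number of squares needed to write the discriminant of an $n\times n$ real symmetric matrix by the dimension of the space of spherical harmonics of degree $n$. He later extended this bound to all subdiscriminants. We reduce the first bound to less than half its value for large $n$. For the $k$-th subdiscriminant we gain a factor $2^{\min(k,n-k)}/O(n^3)$. We show that the $4\times4$ discriminant needs exactly five squares, and that our discriminant bound is optimal up to a factor $4+o(1)$ within the module used by Domokos. If rational functions are allowed, the minimal number of squares is exactly $2^{\lceil\log_2 n\rceil}$.

## 1. Introduction

Let $A$ be a real symmetric $n\times n$ matrix with eigenvalues $\lambda_1,\dots,\lambda_n$. For $S\subseteq\{1,\dots,n\}$ put $V_S=\prod_{i<j,\ i,j\in S}(\lambda_j-\lambda_i)$. For $0\le k\le n-2$, the $k$-th *subdiscriminant*
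$$\operatorname{sDisc}_k(A)=\sum_{|S|=n-k}V_S^2$$
is a polynomial in the entries of $A$. The *discriminant* is $\delta=\delta_n=\operatorname{sDisc}_0$. Let $\mu_k(n)$ be the least number of real polynomials whose squares sum to $\operatorname{sDisc}_k$, and let $\mu(n)=\mu_0(n)$. Write
$$h_d=\binom{n+d-1}{n-1}-\binom{n+d-3}{n-1}$$
for the dimension of the space $H_d$ of harmonic forms of degree $d$ in $n$ variables.

### Previous results

Kummer (for $n=3$) and Borchardt showed that $\delta$ is a sum of squares; see [D1] for the history. Building on Lax [L], Domokos [D1, Theorem 6.2] proved
$$\mu(n)\le h_n=\binom{2n-1}{n-1}-\binom{2n-3}{n-1}.\tag{1}$$
He also proved $\mu(3)=5$ and $5\le\mu(4)\le7$. A five-square identity for $n=3$ had been found earlier by Watson. Gorodski [G] extended the method to symmetric spaces and recovered (1).

Roy showed that the subdiscriminants are sums of squares. Domokos [D2, Corollary 6.3] improved her count and generalized (1) to $\mu_k(n)\le D_k(n)$, where $D_k(n)$ is the dimension of an irreducible real $SO_n$-module of highest weight $(m,1^{\min(k,m-2)})$ and $m=n-k$. By Weyl's dimension formula,
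$$D_k(n)=\varepsilon\,\frac{m(m+n-2)}{2n(m-1)}\binom{n-2}{k}h_m,\tag{2}$$
where $\varepsilon=\frac12$ if $4\mid n$ and $k=\frac n2-1$, and $\varepsilon=1$ otherwise.

To my knowledge these are the best published upper bounds, and the best published lower bound for $n\ge 3$ is $\mu(n)\ge5$.

### New results

**Theorem 1.** *Let $n\ge3$, $l=\lfloor n/2\rfloor$ and $c_p=\binom{l+p-1}{l-1}$. Then*
$$\mu(n)\le\binom{2n-2}{n-1}-\binom{2n-4}{n-1}-\kappa_n,\qquad
\kappa_n=\begin{cases}2c_{l-1}(c_l-c_{l-2}),&n=2l,\\ c_l^2-c_{l-1}^2,&n=2l+1.\end{cases}$$
*This bound equals $\big(\tfrac12-\Theta(n^{-1/2})\big)h_n$. Moreover, $\mu(4)=5$ and $\mu(5)\le38$.*

For the general form of Domokos's theorem the gain is exponential.

**Theorem 2.** *Let $n\ge 3$, $0\le k\le n-2$ and $r=\min(k,n-k)$. Then*
$$\mu_k(n)\le 2h_{n-k}\sum_{\substack{0\le j\le r\\ j\equiv r\ (2)}}\binom{\lceil n/2\rceil}{j}\le 6n^3\,2^{-r}D_k(n).$$

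For example, at $k=\lfloor n/2\rfloor$ the bound drops from $(\sqrt{27}+o(1))^n\approx5.20^n$ to $(\sqrt{27/2}+o(1))^n\approx3.67^n$.

The polynomials behind (1) form a module $\mathcal K_n\cong H_n$, described in Section 2. The polynomials behind the general bound in Theorem 1 also lie in $\mathcal K_n$. Within this module our bound is optimal up to a factor $4+o(1)$.

**Theorem 3.** *Let $n\ge5$. If $\delta=f_1^2+\dots+f_N^2$ with all $f_i\in\mathcal K_n$, then $N\ge h_{n-3}=(\frac18+o(1))h_n$.*

Finally, we solve the problem with denominators completely.

**Theorem 4.** *For every $n\ge2$, the least number of real rational functions whose squares sum to $\delta_n$ is $2^{\lceil\log_2n\rceil}$. In particular, $\mu(n)\ge2^{\lceil\log_2n\rceil}$.*

For small $n$ the bounds on $\mu(n)$ are as follows.

| $n$ | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|
| previous upper bound | 7 | 91 | 336 | 1254 | 4719 |
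| new upper bound | 5 | 38 | 112 | 650 | 1640 |
| lower bound | 5 | 8 | 8 | 8 | 8 |

We do not determine the growth rate of $\mu(n)$. The bound in Theorem 1, like (1), has order $4^n/\sqrt n$. By Theorem 3, any bound of smaller order must use polynomials outside $\mathcal K_n$.

## 2. Differentiating the Krylov determinant

Give the space of real forms of degree $d$ in $x_1,\dots,x_n$ the Fischer inner product $\langle p,q\rangle=p(\partial)q$. It is $O_n$-invariant. Monomials are orthogonal, with $\|x^\alpha\|^2=\alpha!$. The adjoint of the directional derivative $\partial_u$ is multiplication by $u\cdot x$.

Define
$$K_A(x)=\det(x,Ax,\dots,A^{n-1}x).$$
Let $v_1,\dots,v_n$ be a positively oriented orthonormal eigenbasis of $A$, and put $y_i=v_i\cdot x$. Vandermonde's formula gives
$$K_A=\prod_{i<j}(\lambda_j-\lambda_i)\cdot y_1\cdots y_n.\tag{3}$$
Thus $K_A\in H_n$ and $\|K_A\|^2=\delta(A)$, which proves (1).

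Let $\mathcal K_n$ be the span of the coefficients of $K_A$, regarded as polynomials in $A$. This is the module of [D1, Theorem 6.2]: the highest weight vector constructed there is, up to a scalar, the value of $K_A$ at an isotropic vector.

We use the following observation repeatedly. Suppose that $A\mapsto G_A$ is a polynomial map into a real vector space, and that $Q$ is a positive semidefinite quadratic form of rank $N$ on that space. Then $Q(G_A)$ is a sum of $N$ squares of polynomials. Unlike [D1, Theorem 6.2], we use forms $Q$ that are not $SO_n$-invariant.

Fix a unit vector $u\in\mathbb R^n$ and set
$$G_A=\partial_uK_A\in H_{n-1}.$$
For a real skew-symmetric matrix $B$, let $L_B=\sum_{j,k}B_{jk}x_j\partial_k$. This infinitesimal rotation preserves each $H_d$ and is skew-adjoint.

**Lemma 5.** *Put $u_i=u\cdot v_i$. Then*
$$\|G_A\|^2=\delta(A),\tag{4}$$
$$\|\partial_uG_A\|^2=\Big(2-2\sum_iu_i^4\Big)\delta(A),\tag{5}$$
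$$\|L_BG_A\|^2=\Big(2\operatorname{tr}(B^TB)+3|Bu|^2-6\sum_iu_i^2|Bv_i|^2\Big)\delta(A).\tag{6}$$

*Proof.* Work in the coordinates $y_i$, and write $B_{jk}$ for the entries of $B$ in the basis $(v_i)$. Put $f=y_1\cdots y_n$. By (3), it suffices to compute with
$$g=\partial_uf=\sum_iu_i\,f/y_i$$
in place of $G_A$, and with $1$ in place of $\delta(A)$.

Clearly $\|g\|^2=\sum u_i^2=1$. Also $\partial_ug=2\sum_{i<k}u_iu_k\,f/(y_iy_k)$ has squared norm $4\sum_{i<k}u_i^2u_k^2=2-2\sum u_i^4$. This proves (4) and (5).

For (6), expand
$$L_Bg=-\sum_k(Bu)_k\frac f{y_k}+\sum_j\ \sum_{\substack{i<k\\ i,k\ne j}}(u_iB_{jk}+u_kB_{ji})\frac{y_jf}{y_iy_k}.$$
The monomials displayed are distinct. Those in the first sum have squared norm $1$, and those in the second have squared norm $2$. For any vectors $a,b$,
$$\sum_{i<k}(a_ib_k+a_kb_i)^2=|a|^2|b|^2+(a\cdot b)^2-2\sum_ia_i^2b_i^2.$$
Hence, for fixed $j$, the squares of the coefficients in the second sum add up to
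$$(1-u_j^2)|Bv_j|^2+(Bu)_j^2-2\sum_iu_i^2B_{ji}^2.$$
Summing over $j$ gives $\operatorname{tr}(B^TB)+|Bu|^2-3\sum_iu_i^2|Bv_i|^2$. Doubling this and adding $|Bu|^2$ gives (6). ∎

Identity (4) already gives $\mu(n)\le h_{n-1}$. For $n=3$ it is a five-square identity.

## 3. Proof of Theorem 1

Identify $\mathbb R^{2l}$ with $\mathbb C^l$, and let $J$ be multiplication by $i$. The complex harmonic forms on $\mathbb R^{2l}$ split into spaces $H_{p,q}$ of bidegree $(p,q)$ in the complex coordinates and their conjugates. The Laplacian maps the forms of bidegree $(p,q)$ onto those of bidegree $(p-1,q-1)$. So for $p,q\ge1$,
$$\dim H_{p,q}=c_pc_q-c_{p-1}c_{q-1}.$$
The operator $-L_J^2$ acts on $H_{p,q}$ as the scalar $(p-q)^2$.

**Even $n=2l\ge4$.** Since $J$ is orthogonal, (4) and (6) give
$$\|L_JG_A\|^2-\|G_A\|^2=(2n-4)\,\delta(A).$$
The quadratic form $\|L_Jg\|^2-\|g\|^2$ on $H_{n-1}$ has eigenvalues $(p-q)^2-1$, where $p+q=n-1$. Since $n-1$ is odd, the form is positive semidefinite. Its complexified kernel is $H_{l,l-1}\oplus H_{l-1,l}$, of dimension $\kappa_n$. Hence $\mu(n)\le h_{n-1}-\kappa_n$.

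**Odd $n=2l+1$.** Take $u=e_n$ and extend $J$ by $Ju=0$. Then $\operatorname{tr}(J^TJ)=n-1$ and $|Jv_i|^2=1-u_i^2$. So (6) reads
$$\|L_JG_A\|^2=\Big(2n-8+6\sum_iu_i^4\Big)\delta(A).$$
Adding three times (5) cancels the quartic term:
$$\|L_JG_A\|^2+3\|\partial_uG_A\|^2=(2n-2)\,\delta(A).$$
The form $\|L_Jg\|^2+3\|\partial_ug\|^2$ on $H_{n-1}$ is positive semidefinite. Its complexified kernel contains $H_{l,l}$, viewed as forms independent of $x_n$. This space has dimension $\kappa_n$, so again $\mu(n)\le h_{n-1}-\kappa_n$.

**Asymptotics.** We have
$$\frac{h_{n-1}}{h_n}=\frac{n(3n-4)}{(2n-3)(3n-2)}=\frac12+O(1/n).$$
Stirling's formula gives $h_n=\Theta(4^n/\sqrt n)$ and $c_l=\Theta(4^l/\sqrt l)$. Since $c_{l-1}/c_l\to\frac12$ and $c_{l-2}/c_l\to\frac14$, we get $\kappa_n=\Theta(4^n/n)$. The stated estimate follows.

**The case $n=5$.** Let $B_1,B_2,B_3$ be the standard generators of the irreducible representation of $\mathfrak{so}_3$ on $\mathbb R^5$, which has spin $2$. Then $\sum_aB_a^TB_a=6I$, and (6) gives
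$$\sum_a\|L_{B_a}G_A\|^2=(60+18-36)\,\delta(A)=42\,\delta(A).$$
The Casimir operator $-\sum_aL_{B_a}^2$ acts on a summand of spin $j$ as $j(j+1)$. The largest spin among quartic forms is $8$. It occurs in $H_4$, because the complement of $H_4$ consists of $|x|^2$ times quadratic forms, whose spins are at most $4$.

Therefore $72\|g\|^2-\sum_a\|L_{B_a}g\|^2$ is positive semidefinite on $H_4$, of rank at most $55-17=38$. Its value at $G_A$ is $30\,\delta(A)$. Thus $\mu(5)\le38$.

**The case $n=4$.** Let $A$ act on $\Lambda^2\mathbb R^4$ by $v\wedge w\mapsto Av\wedge w+v\wedge Aw$. Use the classical splitting $\Lambda^2\mathbb R^4=\Lambda^+\oplus\Lambda^-$ into eigenspaces of the Hodge star. Let $X=X(A)$ be the block $\Lambda^+\to\Lambda^-$, written in fixed orthonormal bases. It is a $3\times3$ matrix of linear forms in $A$.

For an oriented orthonormal eigenbasis of $A$, the bivectors
$$\frac{v_1\wedge v_2\pm v_3\wedge v_4}{\sqrt2},\qquad\frac{v_1\wedge v_3\pm v_4\wedge v_2}{\sqrt2},\qquad\frac{v_1\wedge v_4\pm v_2\wedge v_3}{\sqrt2}$$
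form orthonormal bases of $\Lambda^\pm$. In these bases the block is diagonal, with entries
$$s_1=\tfrac12(\lambda_1+\lambda_2-\lambda_3-\lambda_4),\quad s_2=\tfrac12(\lambda_1-\lambda_2+\lambda_3-\lambda_4),\quad s_3=\tfrac12(\lambda_1-\lambda_2-\lambda_3+\lambda_4).$$
So $X^TX$ has eigenvalues $s_1^2,s_2^2,s_3^2$, and
$$\begin{aligned}s_1^2-s_2^2&=(\lambda_1-\lambda_4)(\lambda_2-\lambda_3),\\ s_1^2-s_3^2&=(\lambda_1-\lambda_3)(\lambda_2-\lambda_4),\\ s_2^2-s_3^2&=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4).\end{aligned}$$
Consequently $\delta_4(A)=\delta_3(X^TX)$, and $\mu(4)\le\mu(3)$.

The reverse inequality is Lax's monotonicity [L]. Indeed, $\delta_3(A')$ is the leading coefficient in $t$ of $\delta_4(A'\oplus(t))$, and the leading coefficient of a sum of $N$ real squares is a sum of at most $N$ squares. Since $\mu(3)=5$ by [D1, Theorem 7.3], we obtain $\mu(4)=5$. ∎

## 4. Proof of Theorem 2

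We compress an exterior power by Clifford multiplication. Letting exterior forms act on a spinor is a classical device; compare [DH].

**Lemma 6.** *Let $\nu=\lceil n/2\rceil$, $0\le m\le n$ and $r=\min(m,n-m)$. There are a Euclidean space $E$ of dimension*
$$2\sum_{0\le j\le r,\ j\equiv r\ (2)}\binom\nu j$$
*and a linear map $\Phi:\Lambda^m\mathbb R^n\to E$ such that $\|\Phi(w_1\wedge\dots\wedge w_m)\|=1$ for all orthonormal $w_1,\dots,w_m$.*

*Proof.* The Hodge star preserves decomposable unit multivectors, so we may assume $m=r$. Embed $\mathbb R^n$ isometrically in the real Euclidean space underlying $\mathbb C^\nu$.

On the Hermitian space $\Lambda^\bullet\mathbb C^\nu$, let $\gamma(w)$ be exterior multiplication by $w$ plus its adjoint. These operators are self-adjoint, depend $\mathbb R$-linearly on $w$, and satisfy
$$\gamma(w)\gamma(w')+\gamma(w')\gamma(w)=2(w\cdot w')I\qquad(w,w'\in\mathbb R^n).$$
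Define
$$\Phi(w_1\wedge\dots\wedge w_r)=\frac1{r!}\sum_{\pi\in S_r}\operatorname{sgn}(\pi)\,\gamma(w_{\pi(1)})\cdots\gamma(w_{\pi(r)})\,1 .$$
If the $w_i$ are orthonormal, the $\gamma(w_i)$ are anticommuting unitary operators. The right side is then the unit vector $\gamma(w_1)\cdots\gamma(w_r)1$.

Each $\gamma(w)$ changes exterior degree by $\pm1$. So $\Phi$ takes values in $E=\bigoplus_{j\le r,\ j\equiv r\ (2)}\Lambda^j\mathbb C^\nu$, which has the stated real dimension. ∎

Now let $m=n-k$. With $v_i$ and $y_i$ as in Section 2, write $y_S=\prod_{i\in S}y_i$ and $v_S=\bigwedge_{i\in S}v_i$. Vandermonde's formula gives
$$x\wedge Ax\wedge\dots\wedge A^{m-1}x=\sum_{|S|=m}V_S\,y_S\,v_S .$$
Applying $\Phi$, we obtain an element
$$F_A=\sum_{|S|=m}V_S\,y_S\otimes\Phi(v_S)\in H_m\otimes E$$
that depends polynomially on $A$. The vectors $\Phi(v_S)$ need not be orthogonal. But they have length one, and the $y_S$ are orthonormal. Hence
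$$\|F_A\|^2=\sum_{|S|=m}V_S^2=\operatorname{sDisc}_k(A).$$
Thus $\mu_k(n)\le h_m\dim E$, which is the first inequality.

For the second inequality we show that
$$\sum_{j\le r}\binom\nu j\le\sqrt2\,(n+1)\,2^{-r}\binom nr.\tag{7}$$
This is clear for $r=0$. Otherwise put $t=r/(n-r)\le1$ and $z=\min(2t,1)$. Then
$$\sum_{j\le r}\binom\nu j\le z^{-r}(1+z)^\nu\le\sqrt2\,z^{-r}(1+z)^{n/2}\le\sqrt2\,(2t)^{-r}(1+t)^n.$$
For $z=2t$, the last step follows from $1+2t\le(1+t)^2$. For $z=1$, it follows from $2^{n/2}(2t)^r\le(4t)^{n/2}\le(1+t)^n$. The largest of the $n+1$ terms in the expansion of $(1+t)^n$ is $\binom nrt^r$, and (7) follows.

Finally, $\binom nr=\binom nk\le\binom n2\binom{n-2}k$, and (2) gives $\binom{n-2}kh_m\le4D_k(n)$. Therefore
$$h_m\dim E\le4\sqrt2\,(n^3-n)\,2^{-r}D_k(n)\le6n^3\,2^{-r}D_k(n).\qquad∎$$

## 5. Proof of Theorem 3

In this section all spaces are complexified and the Fischer product is extended bilinearly. Put $\Gamma=SO_n(\mathbb C)$ and $f=x_1\cdots x_n$. Let $\mathcal R$ be the $\Gamma$-module of symmetric bilinear forms $Q$ on $H_n$ for which $Q(gf,gf)$ is independent of $g\in\Gamma$.

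**Step 1: reduction to a highest weight vector.** A representation of $\delta$ by $N$ squares from $\mathcal K_n$ gives a symmetric form $Q$ of rank at most $N$ with $Q(K_A,K_A)=\delta(A)$. By (3), $Q(gf,gf)=1$ for all $g\in SO_n(\mathbb R)$. By Zariski density, the same holds for all $g\in\Gamma$.

Thus the forms of rank at most $N$ define a nonempty closed $\Gamma$-stable subset of $\mathbb P(\mathcal R)$. By Borel's fixed point theorem, $\mathcal R$ contains a highest weight vector of rank at most $N$.

**Step 2: the highest weight vectors and their ranks.** For $n\ge5$, the Pieri rule for the orthogonal group (see [O]) gives the multiplicity-free decomposition
$$H_n^*\otimes H_n^*\cong\bigoplus_{0\le j\le m\le n}W_{(2m-j,\,j)},\tag{8}$$
where $W_\lambda$ is the irreducible $\Gamma$-module of highest weight $\lambda$.

Call $(u,v)$ an *isotropic pair* if $u,v\in\mathbb C^n$ are linearly independent and $u\cdot u=u\cdot v=v\cdot v=0$. By Witt's theorem, and since $n\ge5$, the group $\Gamma$ is transitive on isotropic pairs. For such a pair define
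$$Q^{u,v}_{m,j}(p,q)=\sum_{t=0}^j(-1)^t\binom jt\big\langle\partial_u^{m-t}\partial_v^{t}p,\ \partial_u^{m-j+t}\partial_v^{j-t}q\big\rangle .$$
This is the Fischer contraction of
$$(\partial_u\otimes\partial_u)^{m-j}(\partial_u\otimes\partial_v-\partial_v\otimes\partial_u)^j(p\otimes q).$$
It is symmetric for even $j$ and skew-symmetric for odd $j$. We have $g\cdot Q^{u,v}_{m,j}=Q^{gu,gv}_{m,j}$. Replacing $(u,v)$ by $(\alpha u,\beta v+\gamma u)$ multiplies the form by $\alpha^{2m-j}\beta^j$.

We claim that
$$\operatorname{rank}Q^{u,v}_{m,j}\ge h_{n-m}.\tag{9}$$
In particular these forms are nonzero. By (8), they are then, up to scalars, all the highest weight vectors for a Borel subgroup fixing the flag $\mathbb Cu\subset\mathbb Cu+\mathbb Cv$.

To prove (9), take $u=e_1+ie_2$ and $v=e_3+ie_4$. Use the coordinates $z,\bar z=x_1\pm ix_2$ and $w,\bar w=x_3\pm ix_4$, together with $x_5,\dots,x_n$. Then $\partial_u=2\partial_{\bar z}$ and $\partial_v=2\partial_{\bar w}$. Taking adjoints gives
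$$Q^{u,v}_{m,j}(p,q)=\langle p,\ z^{m-j}L^j\partial_u^{m-j}q\rangle,\qquad L=z\partial_v-w\partial_u.$$

Let $R=\mathbb C[x]/(x\cdot x)$. This is a graded domain, and $L$ acts on it because $L(x\cdot x)=0$. The natural map $H_d\to R_d$ is an isomorphism, and the Fischer pairing between $H_d$ and $R_d$ is perfect. Multiplication by $z$ is injective on $R$, so its transpose $\partial_u:H_d\to H_{d-1}$ is surjective. Hence the rank in (9) equals the rank of $L^j$ on $R_{n-m+j}$.

The monomials in $z,\bar z,w,\bar w,x_5,\dots,x_n$ of degree at most one in $x_n$ form a basis of $R$. Let $M$ be one of the $h_{n-m}$ basis monomials of degree $n-m$. Then $L^j(\bar w^jM)$ is a nonzero multiple of $z^jM$, plus a combination of basis monomials of larger degree in $w$. These elements are therefore linearly independent, which proves (9).

**Step 3: if $m\ge4$ and $j$ is even, then $Q^{u,v}_{m,j}\notin\mathcal R$.** The functional $Q\mapsto Q(f,f)$ is $\Gamma$-invariant on $\mathcal R$, so it vanishes on vectors of nonzero weight. By transitivity, it suffices to find one isotropic pair with $Q^{u,v}_{m,j}(f,f)\ne0$.

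For a binary form $P(\xi,\eta)=\sum_t\binom mtp_t\,\xi^{m-t}\eta^t$, put
$$\tau(P)=\sum_{t=0}^j(-1)^t\binom jtp_tp_{j-t}.$$
Since $j$ is even, $\tau$ is not identically zero. Choose $P=\ell_1\cdots\ell_m$ with pairwise non-proportional linear factors and $\tau(P)\neq0$.

Any three of the $\ell_i^2$ form a basis of the binary quadratic forms. Since $m\ge4$, each $\ell_i^2$ lies in the span of the others. So there is a linear relation among the $\ell_i^2$ with all coefficients nonzero. After rescaling the $\ell_i$, which preserves the condition $\tau(P)\ne0$, we have $\sum_i\ell_i^2=0$.

Write $\ell_i=u_i\xi+v_i\eta$ for $i\le m$, and put $u_i=v_i=0$ for $i>m$. Then $(u,v)$ is an isotropic pair, and
$$(\xi\partial_u+\eta\partial_v)^mf=m!\,P(\xi,\eta)\,x_{m+1}\cdots x_n .$$
Thus $\partial_u^{m-t}\partial_v^tf=m!\,p_t\,x_{m+1}\cdots x_n$, and
$$Q^{u,v}_{m,j}(f,f)=(m!)^2\,\tau(P)\ne0.$$

It follows that the highest weight vector from Step 1 has $m\le3$. By (9), $N\ge h_{n-m}\ge h_{n-3}$. ∎

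## 6. Proof of Theorem 4

We use four standard facts about a field $F$ of characteristic zero; see [Lam, Chapters VII, IX, X].

* **Pfister's theorem.** The nonzero sums of $2^s$ squares in $F$ form a multiplicative group.
* **Knebusch's norm principle.** Let $E/F$ be a finite field extension, and let $a\in E^\times$ be a sum of $N$ squares in $E$. Then $N_{E/F}(a)$ is a product of sums of $N$ squares in $F$.
* **The substitution principle.** If a polynomial over $F$ is a sum of $N$ squares of rational functions, then its value at every $F$-point is a sum of $N$ squares in $F$.
* **Cassels' theorem.** The polynomial $t_1^2+\dots+t_N^2$ is not a sum of $N-1$ squares in $\mathbb R(t_1,\dots,t_N)$.

Let $s=\lceil\log_2n\rceil$.

**Upper bound.** Let $A$ be the generic symmetric matrix, and let $F$ be the field of real rational functions of its entries. Put $p(T)=\det(TI-A)$ and
$$a(T)=\sum_{j=1}^n\big(\operatorname{adj}(TI-A)_{1j}\big)^2.$$
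For a real symmetric matrix we have $\operatorname{adj}(\lambda_iI-A)=p'(\lambda_i)v_iv_i^T$. By (3),
$$\prod_ia(\lambda_i)=\prod_ip'(\lambda_i)^2(v_i\cdot e_1)^2=\delta(A)\,K_A(e_1)^2.$$
Both ends are polynomials in the entries of $A$. So the class of $a$ in $F[T]/(p)$ has norm $\delta\cdot K_A(e_1)^2\neq0$.

Since $p$ is separable, $F[T]/(p)$ is a product of fields. In each factor, $a$ is a nonzero sum of $n\le2^s$ squares. By Knebusch's principle and Pfister's theorem, its norm is a sum of $2^s$ squares in $F$. Dividing by $K_A(e_1)^2$ shows that $\delta$ is a sum of $2^s$ squares in $F$.

**Lower bound.** Put $r=2^{s-1}$, so that $n\ge r+1$. With independent indeterminates $a_i,b_j,t$, let
$$F=\mathbb R(a_1,\dots,a_r,b_1,\dots,b_{r-1},t),\qquad\alpha=\sum_ia_i^2,\qquad d=\alpha+\sum_jb_j^2.$$
In the quadratic extension $F(\sqrt{-d})$, both $\alpha$ and $-\alpha=(\sqrt{-d})^2+\sum_jb_j^2$ are sums of $r$ squares. By Pfister's theorem, so is $-1$.

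Since $n\ge r+1$, there is therefore a nonzero isotropic vector $\eta+\sqrt{-d}\,\xi$ with $\xi,\eta\in F^n$. This means
$$\xi\cdot\eta=0,\qquad\eta\cdot\eta=d\,(\xi\cdot\xi).$$
As $F$ is formally real, both $\xi\cdot\xi$ and $\eta\cdot\eta$ are nonzero.

Extend $\xi,\eta$ to an orthogonal basis $\xi,\eta,w_1,\dots,w_{n-2}$ of $F^n$, and define
$$A\xi=t\xi+\eta,\qquad A\eta=d\xi-t\eta,\qquad Aw_j=jw_j.$$
Since $A\xi\cdot\eta=\xi\cdot A\eta$, this operator is self-adjoint. Its matrix in the standard basis is therefore symmetric. Its characteristic polynomial is
$$\big(T^2-(t^2+d)\big)\prod_{j=1}^{n-2}(T-j),$$
so $\delta(A)$ equals $t^2+d$ times a nonzero square.

Suppose $\delta_n$ is a sum of $N$ squares of real rational functions. By the substitution principle applied over $F$, the element $t^2+d$ is a sum of $N$ squares in $F$. But $t^2+d$ is the sum of the squares of $2r$ independent indeterminates. Cassels' theorem gives $N\ge2r=2^s$. ∎
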